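\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{df}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tg}{\mathfrak{t}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Or}{\mathbf{O}}
\newcommand{\SO}{\mathbf{SO}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ker}{Ker}

\title{Orbit spaces of compact linear groups\\
with commutative connected component:\\
a short proof of Styrt's criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent MSC 22C05, 22E45, 57S15

\begin{quote}
Styrt described the infinite compact linear groups with commutative connected
component and $2$-stable weights whose orbit space is a homology manifold. We
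give a shorter proof, in which Poincar\'e duality takes the place of the
corresponding classification for finite groups.

\smallskip
\textbf{Key words:} compact Lie group, orbit space, homology manifold.
\end{quote}

\section{Introduction}

Let $V$ be a Euclidean space and $G\subset\Or(V)$ a compact subgroup. One would
like to know when $V/G$ is a (topological) manifold, and when it is a
\emph{homology manifold}, that is, has the integral local homology of a
Euclidean space at every point.

For finite groups the answer is due to Mikhailova~\cite{Mi} and
Lange~\cite{La}. The quotient is a homology manifold exactly when $G$ is the
product of a group generated by elements with fixed spaces of codimension two
and of some binary icosahedral groups acting on copies of $\R^4$, the factors
acting on mutually orthogonal subspaces. This theorem will not be used below.

Throughout, the connected component $T:=G^0$ is a torus of dimension $m\ge1$
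with Lie algebra $\g$, and $E$ is the identity operator. Following~\cite{S1},
put
\[
\omega(g):=\rk(E-g)-\rk\bigl(E-\Ad(g)\bigr),\qquad
\Omega:=\bigl\{g\in G:\omega(g)\in\{0,2\}\bigr\},
\]
with ranks taken over $\R$. Fix an orthogonal decomposition
$V=V_0\oplus W_1\oplus\dots\oplus W_n$ in which $V_0=V^T$, each $W_j$ is a copy
of $\C$, and $\xi\in\g$ acts on $W_j$ as $i\lambda_j(\xi)$. The \emph{set of
weights} $P\subset\g^*$ consists of $\lambda_1,\dots,\lambda_n$ and $\dim V_0$
zeros. Weights are counted with multiplicity and are defined up to sign. They
span $\g^*$, and we write $\|P\|:=n$.

\begin{df}
The set $P$ is \emph{$2$-stable} if it still spans $\g^*$ after any one or two
of its members are removed. A set of vectors is \emph{indecomposable} if it
cannot be split into two parts with nonzero, linearly independent spans.
\end{df}

A finite set of nonzero vectors splits uniquely into indecomposable components
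with independent spans. In \cite[\S\S2,\,8]{S1} the question whether $V/G$ is a
manifold is reduced to the case of a $2$-stable set $P$. That case is the
subject of the next three theorems, which are due to Styrt
\cite[Theorems 1.3--1.5]{S2}. The first is proved in \S\ref{sec:dec}.

\begin{theorem}\label{thm:split}
Let $P$ be $2$-stable and $V/G$ a homology manifold. Then $V$ is an orthogonal
sum $V_0\oplus\dots\oplus V_p$ of $G$-invariant subspaces, $p\ge1$, and
$G=G_0\times\dots\times G_p$, where
\begin{itemize}
\item[1)] $G_l$ acts trivially on $V_{l'}$ for $l'\ne l$;
\item[2)] $G_0$ is finite and $G_1,\dots,G_p$ are infinite;
\item[3)] every $V_l/G_l$ is a homology manifold;
\item[4)] for $l\ge1$, the weights of $G_l$ on $V_l$ are nonzero and form an
indecomposable $2$-stable set.
\end{itemize}
\end{theorem}

In the other two theorems $P$ is assumed to be indecomposable, $2$-stable and
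free of zeros.

\begin{theorem}\label{thm:high}
For $m>1$ the following are equivalent:
\begin{itemize}
\item[1)] $V/G$ is a manifold;
\item[2)] $V/G$ is a homology manifold;
\item[3)] for a suitable choice and numbering of the planes $W_j$,
\begin{itemize}
\item[(i)] $\|P\|=m+2$;
\item[(ii)] $G$ permutes $W_1,\dots,W_{m+2}$ and preserves
$W_1\oplus\dots\oplus W_m$, and for $m>2$ it preserves every $W_j$;
\item[(iii)] some $g\in G$ preserves every $W_j$ and has $\Ad(g)=-E$;
\item[(iv)] every finite stabilizer $G_v$, $v\in V$, is generated by
$G_v\cap\Omega$.
\end{itemize}
\end{itemize}
\end{theorem}

When $m=1$, give $V$ the complex structure for which all the $\lambda_j$ are
positive on a fixed generator of $\g$. An orthogonal operator $g$ normalizing
$T$ is then complex linear if $\Ad(g)=E$ and antilinear if $\Ad(g)=-E$. In both
cases it preserves each isotypic component of $T$.

\begin{theorem}\label{thm:one}
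For $m=1$ and $G$ without complex reflections the following are equivalent:
\begin{itemize}
\item[1)] $V/G$ is a manifold;
\item[2)] $V/G$ is a homology manifold;
\item[3)] $\dim_\C V=\|P\|=3$, $\Ad(G)=\{\pm E\}$, $G=\langle\Omega\rangle$,
and the representation of $G$ on $V$ is reducible.
\end{itemize}
\end{theorem}

In these two theorems $1)\Rightarrow2)$ is trivial. The implication
$3)\Rightarrow1)$ is an older result \cite[Theorems 1.3 and 1.5]{S1}, which we
quote just as \cite{S2} does; none of our arguments depends on it. What
\cite{S2} establishes is Theorem~\ref{thm:split} and the two implications
$2)\Rightarrow3)$. We prove the latter in \S\ref{sec:indec}.

The proof in \cite{S2} applies Lange's classification to the finite
stabilizers, keeps track of their binary icosahedral factors, and shows by a
descent on dimension that these stabilizers and $T$ generate $G$. For $m=1$ it
also needs the study of finite irreducible subgroups of $\mathbf{SL}_3(\C)$ in
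\cite[\S7]{S1}. We avoid all of these steps. By duality, \emph{every}
stabilizer, finite or not, becomes perfect modulo its connected component and
its elements with $\omega\le2$ (Lemma~\ref{lem:perfect}). We apply this at
vectors where the relevant image of the stabilizer is solvable. The only
classification needed is that of the finite subgroups of $\Or_3$.

Several ideas come from earlier work. Deleting the strata of codimension at
least three is Styrt's method for \emph{smooth} quotients \cite[\S2]{S1}, and
Lemma~\ref{lem:perfect} is its homological version. For finite stabilizers that
lemma is deduced from Lange's theorem in \cite[Lemma 2.4]{S2}. Ayzenberg and
Gorchakov~\cite{AG} treat the connected case $G=T$ through circle stabilizers
and the homology of weighted projective spaces (see also~\cite{HS}). In
Lemma~\ref{lem:circle} we add the action of the component group to their
computation. The conclusions of Lemmas \ref{lem:circle}, \ref{lem:blocks}
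and~\ref{lem:support} appear in \cite{S2}. The proof of Lemma~\ref{lem:blocks},
the count of operators in \S\ref{sec:high} and the first paragraph of
\S\ref{sec:one} are adapted from that paper.

\section{Notation and auxiliary facts}

The unit sphere of a Euclidean space $W$ is denoted by $S(W)$. A group is
\emph{perfect} if it equals its commutator subgroup. Quotients of perfect
groups are perfect, and a solvable perfect group is trivial. Fixed points of a
permutation count as cycles.

\begin{lemma}\label{lem:duality}
Let $X$ be a contractible triangulated homology manifold of dimension $d$, and
$Z$ a subcomplex of dimension at most $d-3$. Then $H_1(X\setminus Z;\Z)=0$.
\end{lemma}

\begin{proof}
As $X$ is contractible, it is orientable and
$H_1(X\setminus Z)\cong H_2(X,X\setminus Z)$. By Poincar\'e duality
\cite[Ch.~V, \S9]{Br2}, the last group is $H^{d-2}_c(Z)=0$.
\end{proof}

\begin{lemma}\label{lem:perm}
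A nontrivial group $F$ of permutations of a finite set contains an element
$f\ne1$ such that every element of $F$ mapping each cycle of $f$ to itself is a
power of $f$.
\end{lemma}

\begin{proof}
Choose $f\ne1$ with as many cycles as possible, and let $F'$ be the subgroup
mapping each of them to itself. By maximality, every nontrivial element of $F'$
has the same cycles as $f$, regarded as sets. So $F'$ acts freely on any cycle
$c$ of length at least two, and $|F'|\le|c|\le|\langle f\rangle|$.
\end{proof}

\subsection{Elementary linear algebra}

\begin{lemma}\label{lem:anti}
Let $h$ be an antilinear isometry of $W=\C^k$. Then $\rk(E-h)\ge k$, and
equality implies $h^2=E$. If $k$ is odd, then $h$ fixes a nonzero vector.
\end{lemma}

\begin{proof}
The operator $h$ equals $-E$ on $iW^h$, which gives the first two claims. For
odd $k$ it is an orthogonal operator of determinant $-1$ on $\R^{2k}$, so it
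has the eigenvalue $1$.
\end{proof}

We regard $\g$ as a subspace of $\tg:=\bigoplus_j\so(W_j)=\R^n$, with
coordinates $\lambda_j$. The \emph{support} of $\xi\in\g$ is
$\{j:\lambda_j(\xi)\ne0\}$. Let $e_1,\dots,e_n$ be the images of the standard
basis in the Euclidean space $L:=\tg/\g$. Thus $\g$ is the space of linear
relations among the $e_j$.

The set $P$ is $2$-stable if and only if every nonzero $\xi\in\g$ has at least
three nonzero coordinates. In that case any two of the $e_j$ are linearly
independent. Moreover, forgetting any two coordinates is injective on $\g$, so
\begin{equation}\label{eq:bound}
\text{a subspace of $\g$ of dimension $r\ge1$ acts nontrivially on at least
$r+2$ planes $W_j$.}
\end{equation}

\subsection{Representations of compact groups}

For $v\in V$ let $\g_v$ be the Lie algebra of $G_v$, and put
$N_v:=(\g v)^\perp$. The following standard facts hold for all compact linear
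groups; see \cite[Chs.~II, IV]{Br1} and, for the triangulation, \cite{Il}.
\begin{itemize}
\item (Slice theorem.) For $u$ in a small ball about $0$ in $N_v$ we have
$G_{v+u}=(G_v)_u$, and $u\mapsto v+u$ identifies the quotient of this ball by
$G_v$ with an open subset of $V/G$. In particular, if $V/G$ is a homology
manifold, then so is $N_v/G_v$.
\item There are finitely many orbit types. The vectors of one type form a
submanifold of $V$. Its image in $V/G$, called a \emph{stratum}, is a manifold
whose dimension at the point $Gv$ is $\dim N_v^{G_v}$. The space $V/G$ has a
triangulation in which each stratum is a union of open simplices.
\end{itemize}
In our setting a generic stabilizer is finite, so $V/G$ has dimension
$d:=\dim V-m$.

\begin{lemma}\label{lem:strata}
Let $P$ be $2$-stable. If a stabilizer $G_w$ is infinite or contains an element
$g$ with $\omega(g)\ge3$, then $\dim N_w^{G_w}\le d-3$.
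\end{lemma}

\begin{proof}
Put $r:=\dim\g_w$, so that $\dim N_w=d+r$. Suppose $r\ge1$. The vector $w$ has
zero component in each plane $W_j$ on which $\g_w$ acts nontrivially. These
planes therefore lie in $N_w$, and they are orthogonal to $N_w^{G_w}$. By
\eqref{eq:bound}, $\dim N_w^{G_w}\le d+r-2(r+2)<d-3$.

If $r=0$, the isomorphism $\g\to\g w$, $\xi\mapsto\xi w$, carries $\Ad(g)$ to
$g$. Hence $\dim N_w^g=d-\omega(g)\le d-3$.
\end{proof}

\section{Proofs of the results}

From now on $P$ is $2$-stable and $V/G$ is a homology manifold.

\subsection{Initial properties}

\begin{lemma}\label{lem:circle}
Let $\xi\in\g\setminus\{0\}$ have support $I$, minimal under inclusion. Then
$|I|=3$, and $\Ad(g)\xi=-\xi$ for some $g\in G$.
\end{lemma}

\begin{proof}
Put $k:=|I|\ge3$ and $W:=\xi V=\bigoplus_{j\in I}W_j$. Let $v$ be a sum of
nonzero vectors, one from each $W_j$ with $j\notin I$. By minimality,
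$\g_v=\R\xi$. So $C:=G_v^0$ is a circle, and $G_v$ acts on $\R\xi$ by a
character $\varepsilon\colon G_v\to\{\pm1\}$. There is a $G_v$-invariant
splitting $N_v=U\oplus W$ with $U:=N_v^C$. Thus $N_v/C$ is the product of $U$
and the open cone over the weighted projective space $B:=S(W)/C$.

The circle acts on $S(W)$ with finite stabilizers, so the rational Gysin
sequence gives $H^*(B;\Q)=\Q[x]/(x^k)$, where $x\in H^2$ is the Euler class.
Reversing the circle changes the sign of this class, so $g^*x=\varepsilon(g)x$
for $g\in G_v$. The rational local cohomology of $N_v/C$ at the origin
therefore consists of one line in each degree $\dim U+2s+1$, $1\le s\le k-1$,
and $G_v$ acts on this line by the character
\[
\chi_s(g)=\det(g|_U)\,\varepsilon(g)^s .
\]
Dividing by the finite group $G_v/C$ replaces rational cohomology by its
invariant part \cite[Ch.~III, \S7]{Br1}. Since $N_v/G_v$ is a homology manifold
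of dimension $\dim U+2k-1$, the character $\chi_{k-1}$ is trivial and
$\chi_1,\dots,\chi_{k-2}$ are not. Hence $\varepsilon=\chi_{k-2}$ is
nontrivial. Also $k=3$, for otherwise $\chi_{k-3}=\chi_{k-1}$ would be in the
list of nontrivial characters.
\end{proof}

\begin{lemma}\label{lem:blocks}
There is a partition $\{1,\dots,n\}=I_1\sqcup\dots\sqcup I_p$ such that $\g$ is
the direct sum of the subspaces $\g_l:=\g\cap\R^{I_l}$, and
$m_l:=\dim\g_l=|I_l|-2\ge1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:circle}, every minimal linear relation among the $e_j$ has
three terms. Choose a basis of $L$ among the $e_j$. Each remaining $e_j$ is a
combination of exactly two basis vectors, which we call its pair. If two pairs
had exactly one vector in common, eliminating it would give a minimal relation
with four terms. So any two pairs are equal or disjoint.

For each pair, form a set $I_l$ from its two indices and the indices of all
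vectors having that pair. The relations expressing the remaining vectors
through their pairs form a basis of $\g$, and $|I_l|-2$ of them are supported
in $I_l$. The sets $I_l$ cover all indices because no $\lambda_j$ is zero.
\end{proof}

We call the spaces $V_l:=\bigoplus_{j\in I_l}W_j$, $l\ge1$, \emph{blocks}. We
have $T=T_1\times\dots\times T_p$, where the torus $T_l:=\exp\g_l$ acts on
$V_l$ alone. The weights of a block form a $2$-stable set. This set is
indecomposable, since by \eqref{eq:bound} a splitting into two parts would need
at least $m_l+4$ weights. The blocks thus correspond to the indecomposable
components of $P\setminus\{0\}$. Consequently $G$ permutes the $V_l$, and
$\Ad(G)$ permutes the $\g_l$ in the same way.

\subsection{Generation of stabilizers}

For $v\in V$, let $R_v$ be the subgroup of $G_v$ generated by $G_v^0$ and all
$g\in G_v$ with $\omega(g)\le2$. It is open and normal in $G_v$.

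\begin{lemma}\label{lem:perfect}
The finite group $G_v/R_v$ is perfect for every $v\in V$.
\end{lemma}

\begin{proof}
Put $H:=G_v$. The cone $X:=N_v/H$ is a contractible homology manifold of
dimension $d=\dim N_v-\dim H$. Let
\[
Y:=\{u\in N_v:H_u\not\subset R_v\},\qquad Z:=Y/H .
\]
The set $Y$ is an invariant cone, and it is closed because $H\setminus R_v$ is
compact. As $R_v$ is normal, $Z$ is a union of strata, hence a subcomplex
of $X$. For small $u\in Y$, the group $G_{v+u}=H_u$ is not contained in $R_v$,
so it contains an element with $\omega\ge3$. The slice theorem and
Lemma~\ref{lem:strata} give $\dim Z\le d-3$.

It follows that $Y$ is a finite union of submanifolds of dimension at most
$d-3+\dim H=\dim N_v-3$, so $N_v\setminus Y$ is connected. The group $H/R_v$
acts freely on the connected space $(N_v\setminus Y)/R_v$, with quotient
$X\setminus Z$. It is therefore a quotient of $\pi_1(X\setminus Z)$, which is
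perfect by Lemma~\ref{lem:duality}.
\end{proof}

\subsection{Special elements}\label{sec:special}

Let $K_l$ be the normalizer of $T_l$ in $\Or(V_l)$. Define $\omega$ on $K_l$ by
the same formula as before, using $V_l$ and $\g_l$. Until the end of
Lemma~\ref{lem:fixed} we work in one block and omit the index $l$. Thus
$n=m+2$, the space $L$ is a plane, and any $m$ weights are linearly
independent.

Suppose $m\ge2$. No two weights are proportional, so $K$ permutes the
planes $W_j$. An element $h\in K$ acts on $\tg$ by a signed permutation
$h_\tg$, and on $L$ by an orthogonal operator $h_L$. The latter permutes the
$n\ge4$ distinct lines $\R e_j$ just as $h$ permutes the $W_j$. Hence $h$
preserves every $W_j$ if and only if $h_L=\pm E$, and in that case $h_\tg$ and
$\Ad(h)$ equal $\pm E$ with the same sign. In particular, the kernel of
$K\to\Or(L)$ is the commutative group $\prod_j\SO(W_j)$. Since $\Or_2$ is
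solvable,
\begin{equation}\label{eq:solv}
\text{$K$ is solvable when $m\ge2$.}
\end{equation}

\begin{lemma}\label{lem:omega}
Every $h\in K\setminus\{E\}$ has $\omega(h)\ge2$. Suppose that $m\ge2$, that
$\omega(h)=2$, and that $h$ permutes the planes nontrivially. Then $m=2$, and
$h$ preserves exactly two planes $W_j,W_{j'}$, for which $e_j\perp e_{j'}$.
\end{lemma}

\begin{proof}
Let $m=1$. If $h$ is complex linear, then $\omega(h)=\rk(E-h)\ge2$. If $h$ is
antilinear, then $\omega(h)\ge3-1$ by Lemma~\ref{lem:anti}.

Let $m\ge2$. We have
\[
\omega(h)=\bigl[\rk(E-h)-\rk(E-h_\tg)\bigr]+\rk(E-h_L).
\]
Consider a cycle of $k$ planes containing $W_j$, and put $a:=h^k|_{W_j}$. Its
contribution to the bracket is
\[
\bigl(2k-\dim W_j^a\bigr)-\bigl(k-\dim\so(W_j)^a\bigr).
\]
This equals $k+1$ if $a$ is a nontrivial rotation, and $k-1$ otherwise. There
are three cases.
\begin{itemize}
\item If $h_L=E$, then $h$ rotates some plane nontrivially, so $\omega(h)\ge2$.
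\item If $h_L$ is a nontrivial rotation, then $\rk(E-h_L)=2$. So
$\omega(h)\ge2$, and equality forces all cycles to have length one.
\item If $h_L$ is a reflection, it preserves only two lines of $L$, and they
are orthogonal. So $h$ has at least $m/2$ cycles of length two, and
$\omega(h)\ge m/2+1\ge2$. If $\omega(h)=2$, then $m=2$ and there is exactly one
such cycle.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:fixed}
For every $h\in K$ the block contains a vector $v\ne0$ with $hv\in Tv$.
\end{lemma}

\begin{proof}
Let $m=1$. Some isotypic component has odd complex dimension, and $T$ acts on
it by all scalars of modulus one. In this component take an eigenvector of $h$
if $h$ is linear, and a fixed vector (Lemma~\ref{lem:anti}) if $h$ is
antilinear.

Let $m\ge2$. Let $J$ be a shortest cycle of $h$ on the set of planes, and put
$Q:=\prod_{j\in J}S(W_j)$. We need a fixed point of $h$ on $Q/T$. If there is
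more than one cycle, then $|J|\le n/2\le m$. The weights indexed by $J$ are
then independent, and $Q/T$ is a point. If there is only one cycle, then $h_L$
has order at least four, so it is a nontrivial rotation. Now $Q/T$ is a torus
with Lie algebra $L$, on which $h$ acts as $x\mapsto\alpha(x)+b$ for an
automorphism $\alpha$ with differential $h_L$. Since $E-h_L$ is invertible, the
homomorphism $x\mapsto x-\alpha(x)$ is onto, and it takes the value $b$.
\end{proof}

We return to the whole space $V=V_0\oplus V_1\oplus\dots\oplus V_p$.

\begin{lemma}\label{lem:support}
An element $g\in G$ with $\omega(g)\le2$ acts as the identity on all but at
most one of the spaces $V_0,\dots,V_p$.
\end{lemma}

\begin{proof}
The number $\omega(g)$ is the sum of $\rk(E-g|_{V_0})$ and of one term for each
cycle of $g$ on the set of blocks. On a cycle of length $k\ge2$ containing
$V_l$, a fixed vector is determined by its component in $V_l$. The
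corresponding term is therefore at least $(k-1)(2m_l+4)-km_l\ge4$. An invariant
block on which $g\ne E$ contributes at least $2$ by Lemma~\ref{lem:omega}.
Finally, $V_0$ contributes at least $1$ unless $g|_{V_0}=E$.
\end{proof}

\subsection{Decomposition into components}\label{sec:dec}

Let $G_0$ consist of all elements of $G$ that are trivial on $V_0^\perp$. For
$l\ge1$, let $G_l$ be generated by $T_l$ and the elements of $\Omega$ that are
trivial on $V_l^\perp$. Put
$\widetilde G:=G_0\times\dots\times G_p\subset G$.
Theorem~\ref{thm:split} will follow from the next statement.

\begin{theorem}\label{thm:product}
The groups $\widetilde G$ and $G$ coincide.
\end{theorem}

By Lemmas \ref{lem:omega} and \ref{lem:support}, $R_v\subset\widetilde G$ for
all $v$. So Lemma~\ref{lem:perfect} gives:
\begin{equation}\label{eq:test}
\text{if a homomorphism $\varphi$ of $G$ kills $\widetilde G$, then every
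$\varphi(G_v)$ is perfect.}
\end{equation}
We use this in each of the next two lemmas.

\begin{lemma}\label{lem:invariant}
Every block is $G$-invariant.
\end{lemma}

\begin{proof}
Let $\varphi$ be the permutation action of $G$ on the set of blocks. It
kills $\widetilde G$. Suppose that $\varphi(G)$ is nontrivial, and choose
$f=\varphi(g)$ as in Lemma~\ref{lem:perm}. In each cycle $c$ of $f$ pick a
block $V_l$. Lemma~\ref{lem:fixed} gives $u_c\in V_l\setminus\{0\}$ and
$t_c\in T_l$ with $g^{|c|}u_c=t_cu_c$. Rescale the $u_c$ so that their lengths
are pairwise distinct, and put
\[
v:=\sum_c\bigl(u_c+gu_c+\dots+g^{|c|-1}u_c\bigr),\qquad t:=\prod_ct_c .
\]
Then $gv=tv$, so $f=\varphi(t^{-1}g)\in\varphi(G_v)$. An element of $G_v$ can
carry one block to another only if the components of $v$ in the two blocks have
equal length. It therefore maps each cycle of $f$ to itself. Hence
$\varphi(G_v)=\langle f\rangle$ is a nontrivial cyclic group, contrary to
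\eqref{eq:test}.
\end{proof}

\begin{lemma}\label{lem:restriction}
For $l\ge1$, the restriction $\Gamma:=G|_{V_l}$ equals $G_l$, regarded as a
subgroup of $\Or(V_l)$.
\end{lemma}

\begin{proof}
Since $\Omega$ is invariant under conjugation, $G_l$ is normal in $\Gamma$.
Applying \eqref{eq:test} to $G\to\Gamma/G_l$, we obtain:
\begin{equation}\label{eq:stab}
\text{if $v\in V_l$ and $\Gamma_v$ is solvable, then $\Gamma_v\subset G_l$.}
\end{equation}
For $m_l\ge2$ it suffices to take $v=0$ and use \eqref{eq:solv}.

Let $m_l=1$, so that $V_l=\C^3$. By Lemma~\ref{lem:circle}, $\Gamma$ contains
antilinear elements. They form the complement of a subgroup of index two, so
they generate $\Gamma$. Let $\tau$ be one of them. By Lemma~\ref{lem:anti}, it
fixes a vector $v\ne0$ in an isotypic component of odd complex dimension. It is
enough to show that the finite group $H:=\Gamma_v$ lies in $G_l$, and by
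\eqref{eq:stab} we may assume that $H$ is not solvable.

Let $U\cong\C^2$ be the orthogonal complement of $\C v$ in $V_l$. The group $H$
acts by isometries on the projective line $\mathbb{P}(U)=S^2$, and exactly its
antilinear elements reverse the orientation. The kernel of this action is
commutative, as it consists of operators trivial on $\C v$ and scalar on $U$.
The image is thus a finite nonsolvable subgroup of $\Or_3$ not contained in
$\SO_3$. So it is the full symmetry group of an icosahedron, which is generated
by reflections. Hence $H$ is generated by the elements $\sigma$ that induce
reflections of $S^2$.

Such a $\sigma$ is antilinear and preserves a complex line in $U$. It fixes a
vector $w\ne0$ on that line, and we may take $w$ to be small. Since
$\g_lv\subset\C v$, the slice theorem gives $\Gamma_{v+w}=H_w$. This group acts
faithfully on the complex line orthogonal to $\C v\oplus\C w$, because an
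element trivial on that line is complex linear and fixes $v$ and $w$. So
$\Gamma_{v+w}$ embeds in $\Or_2$ and is solvable. By \eqref{eq:stab},
$\sigma\in G_l$.
\end{proof}

By Lemmas \ref{lem:invariant} and \ref{lem:restriction}, every element of $G$
agrees on $V_0^\perp$ with an element of $G_1\times\dots\times G_p$. This
proves Theorem~\ref{thm:product}.

The group $G_0$ meets $T$ trivially, so it is finite. For $l\ge1$ we have
$G_l^0=T_l$, whose weights were described after Lemma~\ref{lem:blocks}.
Finally, $V/G=\prod_lV_l/G_l$, and each factor has an open subset homeomorphic
to a Euclidean space. So for each $l$ some product $(V_l/G_l)\times\R^k$ is
homeomorphic to an open subset of $V/G$. Multiplying by $\R^k$ only shifts
local homology by $k$, and therefore $V_l/G_l$ is a homology manifold. This
completes the proof of Theorem~\ref{thm:split}.

\subsection{The indecomposable case}\label{sec:indec}

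It remains to prove $2)\Rightarrow3)$ in Theorems \ref{thm:high}
and~\ref{thm:one}. Let $P$ be indecomposable and free of zeros. Then $V$ is a
single block, so $\|P\|=m+2$. By Lemma~\ref{lem:omega},
$\Omega=\{g\in G:\omega(g)\le2\}$. Theorem~\ref{thm:product} gives
$G=\langle T\cup\Omega\rangle$, and Lemma~\ref{lem:perfect} gives
\begin{equation}\label{eq:finite}
G_v=\langle G_v\cap\Omega\rangle\quad\text{whenever $G_v$ is finite and
solvable.}
\end{equation}

\subsubsection{Proof of Theorem \ref{thm:high}}\label{sec:high}

Let $m\ge2$. Condition (i) is already known, and (iv) follows from
\eqref{eq:solv} and \eqref{eq:finite}.

If $m>2$, then by Lemma~\ref{lem:omega} the generators of $G$, and hence all
its elements, preserve every $W_j$. So $\Ad(G)\subset\{\pm E\}$, and $-E$
occurs by Lemma~\ref{lem:circle}. This gives (ii) and (iii).

Let $m=2$. Each of the four lines $\R e_j$ in the plane $L$ is orthogonal to at
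most one other. Number them so that no pair of indices other than $\{1,2\}$ and
$\{3,4\}$ gives orthogonal lines. By Lemma~\ref{lem:omega}, $G$ permutes the
planes through a subgroup of $\langle(12),(34)\rangle$, which gives (ii).

An element with $\Ad(g)=-E$ preserves every $W_j$. So if (iii) fails, then
$-E\notin\Ad(G)$. In that case $\Ad$ is trivial on the elements preserving
every plane, whence $|\Ad(G)|\le4$. On the other hand, the four distinct lines
$\Ker\lambda_j\subset\g$ are spanned by vectors of minimal support. By
Lemma~\ref{lem:circle}, each is reversed by some operator in $\Ad(G)$, and only
$-E$ could reverse two of them. So $\Ad(G)$ has at least four nontrivial
elements, a contradiction. Theorem~\ref{thm:high} is proved.

\subsubsection{Proof of Theorem \ref{thm:one}}\label{sec:one}

Let $m=1$, and let $G$ contain no complex reflections. We have
$\dim_\C V=\|P\|=3$, and $\Ad(G)=\{\pm E\}$ by Lemma~\ref{lem:circle}. Since
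$G=\langle T\cup\Omega\rangle$, some $\rho\in\Omega$ is antilinear. For
$t\in T$ we get $t^2=(t\rho t^{-1})\rho^{-1}\in\langle\Omega\rangle$. Thus
$T\subset\langle\Omega\rangle$ and $G=\langle\Omega\rangle$.

Suppose that $V$ is irreducible. Then there is only one isotypic component, so
$T$ consists of all scalars of modulus one. Let $A:=\Ker\Ad$ be the subgroup of
complex linear elements. An element of $A$ with $\omega=2$ would be a complex
reflection. So the elements of $\Omega\setminus\{E\}$ are antilinear, and by
Lemma~\ref{lem:anti} they are involutions.

We claim that \emph{every} antilinear $\tau\in G$ is an involution. By
Lemma~\ref{lem:anti}, $\tau$ fixes some $v\ne0$. The finite group $A_v$ has odd
order, since for an involution $a\in A_v$ one of the elements $\pm a\in G$
would be a complex reflection. The degree of an irreducible complex
representation divides the order of the group. Hence the faithful
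representation of $A_v$ on $(\C v)^\perp\cong\C^2$ is a sum of two lines, and
$A_v$ is commutative. So $G_v$ is solvable, and by \eqref{eq:finite} it is
generated by antilinear involutions. Fix one of them, $\sigma$. The products
$\sigma\sigma'$, with $\sigma'$ running over these involutions, generate $A_v$,
and conjugation by $\sigma$ inverts each of them. As $A_v$ is commutative,
$\sigma$ inverts all of $A_v$. Therefore $\tau\in\sigma A_v$ is an involution.

Fix an antilinear $\tau\in G$. By the claim, $\tau^2=(\tau a)^2=E$ for all
$a\in A$. So inversion is an automorphism of $A$, and $A$ is commutative. If
$u$ is a common eigenvector of $A$, then $\C u+\C\tau u$ is a nonzero proper
$G$-invariant subspace of $\C^3$. This contradicts irreducibility, and
Theorem~\ref{thm:one} is proved.

\begin{thebibliography}{9}

\bibitem{Mi} M.\,A. Mikhailova, \emph{On the quotient space modulo the action
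of a finite group generated by pseudoreflections}, Math. USSR-Izv.
\textbf{24} (1985), 99--119.

\bibitem{La} C. Lange, \emph{When is the underlying space of an orbifold a
manifold?}, arXiv:1307.4875.

\bibitem{S1} O.\,G. Styrt, \emph{On the orbit space of a compact linear Lie
group with commutative connected component}, Trans. Moscow Math. Soc.
\textbf{70} (2009), 171--206; arXiv:1411.5958.

\bibitem{S2} O.\,G. Styrt, \emph{Topological and homological properties of the
orbit space of a compact linear Lie group with commutative connected
component}, arXiv:1607.06907.

\bibitem{AG} A. Ayzenberg, V. Gorchakov, \emph{Toric orbit spaces which are
manifolds}, arXiv:2302.02058.

\bibitem{HS} M.\,J. Hughes, E. Swartz, \emph{Quotients of spheres by linear
actions of tori}, arXiv:1205.6387.

\bibitem{Br2} G.\,E. Bredon, \emph{Sheaf Theory}, 2nd ed., Springer, 1997.

\bibitem{Br1} G.\,E. Bredon, \emph{Introduction to Compact Transformation
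Groups}, Academic Press, 1972.

\bibitem{Il} S. Illman, \emph{The equivariant triangulation theorem for actions
of compact Lie groups}, Math. Ann. \textbf{262} (1983), 487--501.

\end{thebibliography}

\end{document}
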